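# Sojourn Times of Gaussian Fields of Finite Vapnik–Chervonenkis Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract**: We determine, up to a factor $u^{o(1)}$, the integrated tail of the time that a Gaussian field spends above a high level $u$ and, for Hölder fields, the probability of reaching that level. No local stationarity, scaling or expansion of the variance is required. The structural assumption is that the balls of the canonical metric form a Vapnik–Chervonenkis class, which holds for every covariance given by a finite formula in powers, exponentials and logarithms. The answer is an explicit variational formula, and it implies that the exponents of Pickands and Berman exist for every continuous subanalytic covariance on a cube. The main step is an asymptotically exact formula for $\log\mathbb E\max_t e^{\xi(t)}$, valid for all Gaussian vectors $\xi$ of bounded Vapnik–Chervonenkis dimension.

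## 1. Introduction

Consider a centered Gaussian field $X(t)$, $t\in T$, indexed by a probability space $(T,\mu)$, with variance $\sigma^2(t)\le1$ and canonical metric $d(s,t)=\operatorname{Var}(X(s)-X(t))^{1/2}$. Its sojourn time above $u$ is
$$L_u=\mu\{t\in T: X(t)>u\}.$$
We write $\Psi$ for the standard normal tail.

For stationary processes on an interval with $d^2(s,t)\sim2|s-t|^\alpha$, the work of Pickands [23] and Berman [3] gives
$$\mathbb P\{L_u>x/v(u)\}\sim C(x)\,u^{a}\,\Psi(u),\qquad u\to\infty,\tag{1.1}$$
with $v(u)=u^{2/\alpha}$ and $a=2/\alpha$. The case $x=0$ is the tail of the supremum. Dębicki, Hashorva, Peng and Michna [8] proved relations of this type, in continuous and discrete time, for locally stationary processes and for processes whose variance has a single power-like maximum. Many further models have been treated, for suprema and for sojourns; see [7, 16, 22, 24].

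These results all start from a prescribed local expansion of the covariance. Without one, entropy methods [1, 24, 26] bound $\mathbb P\{\sup X>u\}/\Psi(u)$ by powers of $u$, but do not identify $a$ in general. To our knowledge, $a$ was not known to exist even for semialgebraic covariances.

The difficulty lies in the functional $\mathbb E\sup_t e^{\xi(t)}$ of a Gaussian field $\xi$. It defines the constants of Pickands and Piterbarg, and for $\xi=uX-u^2/2$ it governs the above ratio [17]. General theory describes its logarithm [21], like the expected supremum [25], up to universal factors. Following Liu [18] and Zadik [28], Khribch and Chérief-Abdellatif [15] placed the expected supremum between $1/2$ and $\sqrt2$ times an integrated Bayes risk. But a constant factor in the logarithm changes $a$, so we need the exact leading term. This has been available for particular models, such as generalized random energy models [4, 9] and scale-inhomogeneous free fields [2]. We show that one formula covers all fields of bounded combinatorial complexity.

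A class of sets *shatters* a finite set if it picks out every subset of it. We say that a Gaussian field, or a subset of a Euclidean space, has **VC dimension at most $V$ with tolerance $\delta$** if there is a function $f$ with $|f(s,t)-d^2(s,t)|\le\delta$ such that the sets
$$\{t: f(s,t)\le r\},\qquad s\in T,\ r\in\mathbb R,$$
shatter no set of $V+1$ points. If no tolerance is mentioned, it is zero. The property passes to subsets of $T$.

The dimension is at most $2$ for ultrametric fields. It is at most $N+1$ when $T\subset\mathbb R^N$ and $d$ is any non-decreasing function of the Euclidean distance. It is finite whenever the covariance is definable in an o-minimal structure [10, Chapter 5]. By [11], this covers every covariance written with finitely many arithmetic operations, case distinctions, powers, exponentials, logarithms and analytic functions restricted to compact boxes.

For a Gaussian vector $\xi(t)$, $t\in T$, with canonical metric $d$, and a probability measure $\pi$ on $T$, put
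$$w(t)=\log\mathbb Ee^{\xi(t)},\qquad \mathcal E_\beta(\pi)=\iint e^{-\beta^2d^2(s,t)/4}\,\pi(ds)\,\pi(dt).$$

**Theorem 1.1.** *For all $V$ and $\varepsilon>0$ there are $\delta,\ell_0>0$ with the following property. Let $\ell\ge\ell_0$, let $|T|\le e^\ell$, and let $\xi$ have arbitrary means and VC dimension at most $V$ with tolerance $\delta\ell$. Then*
$$\left|\log\mathbb E\max_{t\in T}e^{\xi(t)}-\sup_\pi\left\{\int w\,d\pi-\int_1^\infty\log\mathcal E_\beta(\pi)\,\frac{d\beta}{\beta^2}\right\}\right|\le\varepsilon\ell.\tag{1.2}$$

**Corollary 1.2.** *Consider centered Gaussian vectors with $\ell=\log|T|\to\infty$, variances at most $\ell$, and bounded VC dimension with tolerance $o(\ell)$. Then*
$$\mathbb E\max_{t\in T}\xi(t)=\sup_\pi\int_0^\infty\log\frac1{\mathcal E_\beta(\pi)}\,\frac{d\beta}{\beta^2}+o(\ell).$$
*In particular, $\mathbb E\max\xi\sim\sqrt2\,\ell$ if and only if $\min_\pi\mathcal E_{\sqrt2}(\pi)=|T|^{-1+o(1)}$.*

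This applies to the hierarchical and nonhierarchical models of [4, 9], and to log-correlated fields with any variance profile. The last assertion solves, for bounded VC dimension, the problem of characterizing extremal fields posed in [5].

The assumption on the dimension cannot be dropped. Take $T=\{0,1\}^n$ and $\xi(t)=\sum_i t_i(bZ_i-b^2/2)$ with independent standard normal $Z_i$. The first term in (1.2) is $n\log(2-2\Psi(b/2))$, while the uniform $\pi$ makes the second at least $n(\log2-e^{-b^2/4})$. For large fixed $b$ the difference is of order $n$.

We do not use the double-sum method. The new ingredient is a geometric statement, Theorem 5.1: if $(s,t)$ is an exchangeable pair in a set of bounded VC dimension, then $s$ together with a negligible amount of extra information predicts $t$ with mean square error $\frac12\mathbb E|s-t|^2$, as it would on a tree. Its proof iterates the Markov operator of the pair. This is inspired by the use of alternating projections to prove one-basedness in the model theory of Hilbert spaces [6]. The passage to maxima uses the Gaussian channel, as in [15, 28].

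Our results are at the level of exponents and do not give the constant $C(x)$. Where the assumptions of [8] hold, that paper is more precise.

Section 2 gives the formula for sojourn times, and Section 3 the existence of exponents, with an example. Section 4 contains the proofs. The geometric theorem and three lemmas are in Section 5.

## 2. Sojourns of Gaussian Fields of Finite VC Dimension

We study the normalized integrated tail
$$F_u(x)=\frac1x\int_0^x\mathbb P\{L_u>y\}\,dy=\mathbb E\min(1,L_u/x),\qquad 0<x\le1,$$
and set $F_u(0)=\mathbb P\{L_u>0\}$. The following assumptions will be used.

- **A0**: $X$ is measurable and centered, $\sigma\le1$, and its VC dimension is at most $V$.
- **A1**: $\mu\{t:1-\sigma^2(t)\le u^{-2}\}\ge u^{-M}$.
- **A2**: $T=[0,1]^N$, $\mu$ is Lebesgue measure, $X$ has continuous paths, $\max\sigma=1$, and $d^2(s,t)\le C|s-t|^\alpha$ for some $C,\alpha>0$.

For a measurable set $A$ with $\mu(A)>0$ define
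$$\begin{aligned}\Gamma_u(A,x)={}&\log\mu(A)-\frac{u^2}2\sup_A(1-\sigma^2)\\&-\int_1^\infty\log\Big(x+\sup_{t\in A}\int_Ae^{-\beta^2u^2d^2(s,t)/4}\mu(ds)\Big)\frac{d\beta}{\beta^2},\end{aligned}$$
and let $\Gamma_u(x)=\sup_A\Gamma_u(A,x)$.

**Theorem 2.1.** *i) Fix $V$ and $M$. Under **A0** and **A1**,*
$$F_u(x)=u^{o(1)}\,e^{\Gamma_u(x)}\,\Psi(u),\qquad u\to\infty,\tag{2.1}$$
*uniformly in $x\in[u^{-M},1]$ and in $X$, $T$, $\mu$.*

*ii) Under **A0** and **A2**, (2.1) holds uniformly in $x\in[0,1]$. In particular,*
$$\mathbb P\{\sup_TX>u\}=u^{o(1)}e^{\Gamma_u(0)}\Psi(u).$$

*iii) If, in addition, $X$ is the restriction of a stationary field on $\mathbb R^N$ with correlation function $\rho$, then*
$$\Gamma_u(x)=-\int_1^\infty\log\Big(x+\int_{[-1,1]^N}e^{-\beta^2u^2(1-\rho(t))/2}dt\Big)\frac{d\beta}{\beta^2}+O(1).$$

**Remark 2.2.** i) In the first part, $X$ need not be continuous and $\mu$ may depend on $u$. Normalized counting measures on grids give discrete-time sojourns, as considered in [8].

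ii) Let $N=1$, $1-\rho(t)\sim|t|^\alpha$, and $\rho(t)<1$ for $t\ne0$. The inner integral in iii) is of order $(\beta u)^{-2/\alpha}$. Hence $e^{\Gamma_u(x)}\asymp\min(1/x,u^{2/\alpha})$, in agreement with both exponents in (1.1).

## 3. Sojourns of Gaussian Fields with Tame Covariance

Call a covariance on $[0,1]^N$ *tame* if it is continuous and definable in a polynomially bounded o-minimal expansion of the real field. By [19], this includes all continuous covariances that are subanalytic, or are built from subanalytic functions and arbitrary real powers. We impose no condition on the set where the variance is maximal, or on the way the correlation degenerates near it.

**Theorem 3.1.** *Let $X$ be a continuous centered Gaussian field on $[0,1]^N$ with tame covariance and $\max\sigma=1$, and let $\mu$ be Lebesgue measure. There is a non-decreasing, $1$-Lipschitz, eventually constant function $a$ on $[0,\infty)$ such that the following hold.*

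*i) For every $\kappa\ge0$,*
$$F_u(u^{-\kappa})=u^{a(\kappa)+o(1)}\Psi(u),\qquad a(\kappa)=\lim_{u\to\infty}\frac{\Gamma_u(u^{-\kappa})}{\log u}.$$

*ii) $\mathbb P\{\sup X>u\}=u^{a(\infty)+o(1)}\Psi(u)$.*

*iii) If $\kappa>0$ and $a(\kappa)-a(\kappa')<\kappa-\kappa'$ for all $\kappa'<\kappa$, then*
$$\mathbb P\{L_u>u^{-\kappa}\}=u^{a(\kappa)+o(1)}\Psi(u).$$

**Remark 3.2.** i) The number $\kappa_*=\min\{\kappa:a(\kappa)=a(\infty)\}$ plays the role of the exponent of Berman's scaling function. Indeed, $\mathbb P\{L_u>u^{-\kappa}\mid L_u>0\}$ is $u^{o(1)}$ for $\kappa>\kappa_*$, and is bounded by a negative power of $u$ for $\kappa<\kappa_*$.

ii) The formula contains regimes outside the three cases of [8]. Let $B$ be a Brownian motion, $Z$ an independent standard normal variable, and $c>1/2$. Put
$$X(s,h)=(1-ch)Z+B(s+h)-B(s),\qquad 0\le s\le1,\quad 0\le h\le\frac{2c-1}{2c^2}.$$
The covariance is semialgebraic and the variance is $1-(2c-1)h+c^2h^2$.

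Suppose that $\sup_Ah=zu^{-2}\log u$. Because of the variance term, only bounded $z$ matter. Then $\mu(A)\le u^{-2+o(1)}$, we have $u^2d^2\le2z\log u+o(1)$ on $A$, and for fixed $\beta$ the set $A$ is covered by $u^{2+o(1)}$ sets of $d$-diameter $1/(\beta u)$. Therefore
$$\frac{\Gamma_u(A,u^{-\kappa})}{\log u}\le-\Big(c-\frac12\Big)z+\int_1^\infty\min\Big(\frac{\beta^2z}2,\,2,\,\kappa-2\Big)\frac{d\beta}{\beta^2}+o(1).$$
Strips on which $h\sim zu^{-2}\log u$ attain this bound, since increments over disjoint intervals are independent. Maximizing in $z$ gives
$$a(\kappa)=\min\Big(\kappa-2,\ \frac{\kappa-2}{2c},\ \frac1c\Big).$$
Thus $\mathbb P\{\sup X>u\}=u^{1/c+o(1)}\Psi(u)$, whereas summing over cells of side $u^{-2}$ would suggest $u^2\Psi(u)$. A coefficient, which in [8] affects only the constant, here determines the power of $u$.

## 4. Proofs

We write $H$, $I$ and $D$ for entropy, mutual information and relative entropy, and $\gamma$ for the standard Gaussian measure. The chain rule and data processing are used without comment. Each of $Z,Z',Z_j$ is a standard Gaussian vector, independent of everything introduced before it.

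For a bounded random vector $t$ with law $\pi$, let $Y=\beta t+Z$ and
$$J(\beta)=J_\pi(\beta)=I(t;Y),\qquad r(\beta)=\mathbb E|t-\mathbb E[t\mid Y]|^2.$$
The risk $r$ is non-increasing, and $J'(\beta)=\beta r(\beta)$ by [14]. Hence
$$S(\beta):=J(\beta)-\tfrac12\beta^2r(\beta)\quad\text{is non-negative and non-decreasing.}\tag{4.1}$$

Let $g$ be a vector-valued function of a random element $A$. If $Z$ is independent of $(t,A)$, comparison with a Gaussian law gives
$$I(t;Y\mid A)\le\tfrac12\beta^2\,\mathbb E|t-g|^2,\qquad J(\beta)\le I(t;A)+\tfrac12\beta^2\,\mathbb E|t-g|^2.\tag{4.2}$$
For any random vector $G$, the Donsker–Varadhan inequality gives
$$\mathbb E\langle g,G\rangle\le I(A;G)+D(P_G\|\gamma)+\tfrac12\mathbb E|g|^2.\tag{4.3}$$
Finally, if $f$ is monotone on $[1,\infty)$ and $\beta_j=k/j$, then
$$\Big|\int_1^\infty f(\beta)\frac{d\beta}{\beta^2}-\frac1k\sum_{j=1}^kf(\beta_j)\Big|\le\frac{\sup f-\inf f}k.\tag{4.4}$$

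### Proof of Theorem 1.1

It suffices to bound the difference by $o(\ell)$ along any sequence with $\ell\to\infty$ and tolerance $o(\ell)$. Among points at distance zero we keep one with the largest $w$, which changes neither term. We may then regard $T$ as a subset of a Euclidean space, with $\xi(t)=\langle t,G\rangle-|t|^2/2+w(t)$ and $G\sim\gamma$. The Gibbs variational principle gives
$$\log\mathbb E\max_Te^{\xi}=\sup_\pi\Big\{\int w\,d\pi+\mathcal W(\pi)\Big\},$$
where
$$\mathcal W(\pi)=\sup\Big\{\mathbb E\langle t,G\rangle-\tfrac12\mathbb E|t|^2-D(P_G\|\gamma)\Big\}.$$
The last supremum is over all pairs $(t,G)$ with $t\sim\pi$ and $D(P_G\|\gamma)<\infty$.

Steps 1–4 show that, uniformly in $\pi$,
$$\mathcal W(\pi)=\int_1^\infty J_\pi(\beta)\frac{d\beta}{\beta^2}+o(\ell).\tag{4.5}$$
Note that $J\le\ell$, that $r(\beta)\le2\ell/\beta^2$, and that
$$\int_1^\infty J\,\frac{d\beta}{\beta^2}=J(1)+\int_1^\infty r\,d\beta=\int_1^\infty S\,\frac{d\beta}{\beta^2}+\frac12\int_1^\infty r\,d\beta.\tag{4.6}$$

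**Step 1. Exchangeable pairs.** For every exchangeable $T$-valued pair with $\mathbb E|s-t|^2\le4\ell$, there is a random vector $c$ such that
$$I(t;c\mid s)=o(\ell),\qquad\mathbb E|t-c|^2\le\tfrac12\mathbb E|s-t|^2+o(\ell),\tag{4.7}$$
uniformly in the pair. To see this, let $\nu\ge0$ be the least integer with $|s-t|^2\le2^\nu\ell$. Then $\mathbb E2^\nu\le9$, so $H(\nu)=O(1)$. Apply Theorem 5.1 conditionally on $\nu$, with $R^2=2^\nu\ell$, and let $\varepsilon\to0$ slowly.

Fix $\beta\ge1$. By (4.2) with $A=(s,c)$, every exchangeable pair with marginal $\pi$ satisfies
$$J_\pi(\beta)\le I(s;t)+\tfrac14\beta^2\,\mathbb E|s-t|^2+o(\ell).\tag{4.8}$$
If $\mathbb E|s-t|^2>4\ell$, this inequality is trivial.

Now let $Y=\beta t+Z$, and draw $s$ from the conditional law of $t$ given $Y$. We call $(s,t)$ the *posterior pair*. It is exchangeable, $(s,Y)$ has the law of $(t,Y)$, and
$$\mathbb E|s-t|^2=2r(\beta)\le4\ell,\qquad\mathbb E\langle s,Z\rangle=\beta r(\beta).$$
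Use (4.7) with the roles of $s$ and $t$ exchanged, generating $c$ from $(s,t)$ alone. This gives
$$I(s,Y;c\mid t)=o(\ell),\qquad\mathbb E|s-c|^2\le r(\beta)+o(\ell).\tag{4.9}$$
In particular, $I(t,c;Z)=o(\ell)$ and $\mathbb E|c-t|^2=O(\ell)$. Taking for $g$ an arbitrarily small multiple of $c-t$ in (4.3), we get $\mathbb E\langle c,Z\rangle\le o(\ell)$. Taking next $g=\beta(s-c)$, we get
$$I(s;Z\mid t)=I(s,t,c;Z)\ge\tfrac12\beta^2r(\beta)-o(\ell).$$
Since $J(\beta)=I(s;t,Y)=I(s;t)+I(s;Z\mid t)$, the posterior pair satisfies
$$I(s;t)\le S(\beta)+o(\ell).\tag{4.10}$$

**Step 2. Encoding the posterior means.** To prove (4.5), we may fix a sequence of measures $\pi$ and pass to a subsequence. By Helly's theorem we may assume that $r/\ell$ converges pointwise on $[1,\infty)$. Choose continuity points $1<b_1<\dots<b_k$ of the limit, and put $b_0=1$. They can be chosen so that
$$\theta=\max_j(b_j-b_{j-1})+1/b_k$$
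is arbitrarily small.

Let $\beta$ be one of $b_1,\dots,b_k$, let $m=\mathbb E[t\mid Y]$, and let $c$ be as in (4.9). We claim that
$$\mathbb E|m-c|^2=o(\ell).\tag{4.11}$$
As $s$ and $t$ are independent given $Y$,
$$I(s;c\mid Y)\le I(s;c\mid t,Y)\le I(s,Y;c\mid t)=o(\ell).$$
Put $m'=\mathbb E[s\mid Y,c]$. For $\beta'>\beta$, let $h=\beta'^2-\beta^2$ and $Y'=\sqrt h\,s+Z'$. By (4.2),
$$\tfrac h2r(\beta')\le J(\beta')-J(\beta)=I(s;Y'\mid Y)\le I(s;c\mid Y)+\tfrac h2\mathbb E|s-m'|^2.$$
Letting $\ell\to\infty$ and then $\beta'\downarrow\beta$ gives $\mathbb E|s-m'|^2\ge r(\beta)-o(\ell)$. Both $m$ and $c$ are functions of $(Y,c)$ that predict $s$ with mean square error at most $r(\beta)+o(\ell)$. By Pythagoras' theorem both are within $o(\sqrt\ell)$ of $m'$ in $L^2$. This proves (4.11).

For $U=\lambda m+Z'$ with a fresh $Z'$, inequality (4.2) now yields
$$I(Y;U\mid t)\le I(Y;c\mid t)+\tfrac12\lambda^2\mathbb E|m-c|^2=o(\ell),\tag{4.12}$$
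provided that $\lambda\to\infty$ slowly enough.

Couple the $k$ channels by $Y_j=b_jt+B(b_j^2)/b_j$, where $B$ is a Brownian motion independent of $t$. Write $\mathcal Y_j=(Y_1,\dots,Y_j)$. Then $m_j=\mathbb E[t\mid Y_j]=\mathbb E[t\mid\mathcal Y_j]$ is a martingale. Put
$$U_j=\lambda m_j+Z_j,\qquad\mathcal U_j=(U_1,\dots,U_j),\qquad\hat m_j=\mathbb E[m_j\mid U_j].$$
Let $s$ be drawn from the law of $t$ given $\mathcal Y_j$. Then
$$\begin{aligned}I(\mathcal Y_j;\mathcal U_j)&\le I(t;\mathcal U_j)+I(\mathcal Y_j;\mathcal U_j\mid t)\\&\le I(s;t)+I(\mathcal Y_j;\mathcal U_j\mid s)+I(\mathcal Y_j;\mathcal U_j\mid t).\end{aligned}$$
The last two terms are equal, and each is at most $\sum_{i\le j}I(Y_i;U_i\mid t)$. By (4.10) and (4.12),
$$I(\mathcal Y_j;\mathcal U_j)\le S(b_j)+o(\ell),\qquad\mathbb E|m_j-\hat m_j|^2\le\frac{2I(m_j;U_j)}{\lambda^2}=o(\ell).\tag{4.13}$$
The second inequality is (4.1) for the signal $m_j$.

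**Step 3. The lower bound in (4.5).** We use the function introduced in [15],
$$\Lambda(\beta)=\max_{s\sim\pi}\mathbb E\Big\{\langle s-t,Z\rangle-\frac\beta2|s-t|^2\Big\}=\max_{s\sim\pi}\mathbb E\langle s,Y\rangle-\beta\,\mathbb E|t|^2.$$
The maximum is over all couplings, and $\Lambda\ge0$. The second expression shows that a maximizer can be generated from $Y$ alone.

Let $s$ be such a maximizer at $\beta=b_j$. Since $s\sim\pi$, we may apply (4.2) to it. With (4.13), this gives
$$J(b_j)\le I(s;U_j)+\tfrac12b_j^2\,\mathbb E|s-\hat m_j|^2\le S(b_j)+\tfrac12b_j^2\,\mathbb E|s-\hat m_j|^2+o(\ell).$$
Hence $\mathbb E|s-\hat m_j|^2\ge r(b_j)-o(\ell)$, and the same bound holds with $m_j$ in place of $\hat m_j$. Therefore
$$\mathbb E|s-t|^2=\mathbb E|s-m_j|^2+r(b_j)\ge2r(b_j)-o(\ell).$$
Using this coupling at $b_{j-1}$ shows that
$$\Lambda(b_{j-1})\ge\Lambda(b_j)+(b_j-b_{j-1})r(b_j)-o(\ell).$$
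Summing over $j$, we get $\Lambda(1)\ge\int_1^\infty r\,d\beta-2\theta\ell-o(\ell)$.

In the definition of $\mathcal W$, take $G=t+Z$ together with the maximizer at $\beta=1$. Since $D(P_G\|\gamma)=\frac12\mathbb E|t|^2-J(1)$, we obtain $\mathcal W(\pi)\ge J(1)+\Lambda(1)$. By (4.6), this is the lower bound.

**Step 4. The upper bound in (4.5).** Take any pair $(t,G)$, and construct the variables of Step 2 with noises independent of it. Set $b_{k+1}=\infty$ and $m_{k+1}=\hat m_{k+1}=t$. For $1\le j\le k+1$ put
$$p_j=\frac1{b_{j-1}}-\frac1{b_j},\qquad z_j=\hat m_1+\sum_{i=2}^jb_{i-1}(\hat m_i-\hat m_{i-1}).$$
Then $\sum_jp_j=1$ and $\sum_jp_jz_j=t$. By (4.13), $I(z_j;G)\le S(b_j)+o(\ell)$ for $j\le k$. Also $I(z_{k+1};G)\le H(t)\le\ell$. Average (4.3), applied to $g=z_j$, with the weights $p_j$:
$$\mathbb E\langle t,G\rangle-\tfrac12\mathbb E|t|^2-D(P_G\|\gamma)\le\int_1^\infty S\,\frac{d\beta}{\beta^2}+\theta\ell+\frac12\sum_jp_j\mathbb E|z_j-t|^2+o(\ell).$$

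In the last sum we may replace each $\hat m_i$ by $m_i$, at a cost $o(\ell)$. The increments $m_i-m_{i-1}$ are orthogonal. Under the weights $p_j$, the coefficient $b_{i-1}\mathbf 1\{j\ge i\}$ has mean $1$ and variance $b_{i-1}-1$. With $r(b_{k+1})=0$, the sum therefore becomes
$$\sum_{i=2}^{k+1}(b_{i-1}-1)\big(r(b_{i-1})-r(b_i)\big)=\sum_{i=1}^k(b_i-b_{i-1})r(b_i)\le\int_1^\infty r\,d\beta.$$
As $\theta$ is arbitrarily small, (4.6) completes the proof of (4.5).

**Step 5. From information to energy.** The Gibbs principle gives
$$-\log\mathcal E_\beta(\pi)=\min_{P}\Big\{D(P\|\pi\otimes\pi)+\tfrac14\beta^2\,\mathbb E_P|s-t|^2\Big\},\tag{4.14}$$
and the minimizer is exchangeable. Taking for $P$ the law of the posterior pair, we get $-\log\mathcal E_\beta(\pi)\le J_\pi(\beta)+o(\ell)$ from (4.10). Both $-\log\mathcal E_\beta(\pi)$ and $J_\pi(\beta)$ are monotone in $\beta$, with values in $[0,\ell]$. So by (4.4) and (4.5), the supremum in (1.2) is at most $\log\mathbb E\max e^\xi+o(\ell)$.

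For the converse, fix $\pi$ and $k$, and let $\beta_j=k/j$. Let $i_j(t)$ be the relative entropy of $N(\beta_jt,\mathrm{Id})$ with respect to the mixture $\int N(\beta_js,\mathrm{Id})\,\pi(ds)$. Then $\int i_j\,d\pi=J_\pi(\beta_j)\le\ell$, and for every $\pi'$,
$$J_{\pi'}(\beta_j)\ge\int i_j\,d\pi'-D(\pi'\|\pi).$$
Partition the support of $\pi$ according to the integer parts of $i_1,\dots,i_k$. A non-negative integer variable with mean at most $\ell$ has entropy $O(\log\ell)$, so this partition has entropy $O(k\log\ell)$.

For a cell $A$, put $\pi_A=\pi(\cdot\mid A)$. Let $\pi'$ be the marginal of the minimizer in (4.14) for $\pi_A$ and $\beta_j$. By (4.8),
$$\begin{aligned}-\log\mathcal E_{\beta_j}(\pi_A)&\ge2D(\pi'\|\pi_A)+J_{\pi'}(\beta_j)-o(\ell)\\&\ge\int i_j\,d\pi_A-1+\log\pi(A)-o(\ell).\end{aligned}$$
Average over $j$ and over the cells, with the weights $\pi(A)$. Some cell must satisfy
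$$\int w\,d\pi_A-\frac1k\sum_j\log\mathcal E_{\beta_j}(\pi_A)\ge\int w\,d\pi+\frac1k\sum_jJ_\pi(\beta_j)-o(\ell).$$
Apply (4.4) and (4.5), and let $k\to\infty$. $\square$

### Proof of Corollary 1.2

By Gaussian concentration, for $\lambda>0$,
$$0\le\lambda^{-1}\log\mathbb Ee^{\lambda\max\xi}-\mathbb E\max\xi\le\lambda\ell/2.$$
Put $f_\pi(\beta)=-\log\mathcal E_\beta(\pi)$. Jensen's inequality and the diagonal terms give
$$0\le f_\pi(\beta)\le\ell\min(\beta^2/2,1).$$
Theorem 1.1 for $\lambda\xi$ shows that
$$\lambda^{-1}\log\mathbb Ee^{\lambda\max\xi}=\sup_\pi\int_\lambda^\infty f_\pi\,\frac{d\beta}{\beta^2}+O(\lambda\ell)+o(\ell).$$
Letting $\lambda\downarrow0$ proves the formula.

The upper bound on $f_\pi$ integrates to $\sqrt2\,\ell$. The function $f_\pi$ is non-decreasing and concave in $\beta^2$. So if $f_\pi(\sqrt2)\ge(1-\delta)\ell$, its integral is at least $(1-\delta)\sqrt2\,\ell$. Otherwise $f_\pi\le(1-\delta)\ell$ on $[0,\sqrt2]$, and the integral is at most $(\sqrt2-c_\delta)\ell$ for some $c_\delta>0$. $\square$

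### Proof of Theorem 2.1

**Ad i)** Draw $n=\lceil1/x\rceil$ independent points $t_i$ from $\mu$, independently of $X$. Then
$$\mathbb P\{\max_iX(t_i)>u\}=\mathbb E\{1-(1-L_u)^n\}\asymp F_u(x),$$
with absolute constants. Put $\xi=uX-u^2/2$, so that $w=-u^2(1-\sigma^2)/2$. Let $W$ be the conditional expectation of $\max_ie^{\xi(t_i)}$ given the sample. By Lemma 5.4,
$$F_u(x)/\Psi(u)+u^{-M-1}\asymp\mathbb EW+u^{-M-1}.\tag{4.15}$$
We apply Theorem 1.1 to subsets of the sample, with $\ell=(M+1)\log u$. Write
$$v_\beta(A,t)=x+\int_Ae^{-\beta^2u^2d^2(s,t)/4}\mu(ds),\qquad v_\beta(A)=\sup_{t\in A}v_\beta(A,t),$$
and let $n_A$ be the number of sample points in $A$.

*Lower bound.* If $n\mu(A)\le2$, then $\mathbb EW\ge e^{\inf_Aw}\,\mathbb P\{n_A\ge1\}\ge c\,e^{\Gamma_u(A,x)}$ with an absolute $c>0$.

Otherwise $n_A\ge n\mu(A)/2$ with probability bounded below. Given such a value of $n_A$, the empirical measure $\pi$ of the sample points in $A$ satisfies
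$$\mathbb E\,\mathcal E_\beta(\pi)\le\frac1{n_A}+\frac{v_\beta(A)-x}{\mu(A)}\le\frac{2v_\beta(A)}{\mu(A)}.$$
Apply Theorem 1.1 with this $\pi$, and then Jensen's inequality. In both cases, and without using **A1**, we obtain
$$F_u(x)/\Psi(u)+u^{-M-1}\ge u^{-o(1)}e^{\Gamma_u(x)}.\tag{4.16}$$
Under **A1** we have $\Gamma_u(x)\ge-M\log u-2$. The terms $u^{-M-1}$ in (4.15) and (4.16) are then negligible.

*Upper bound.* Fix $k$, put $\varepsilon=1/k$, and abbreviate $v_j=v_{k/j}$ and $\mathcal E_j=\mathcal E_{k/j}$. We construct a finite forest of sets. Its roots are
$$\{t:i\varepsilon\le-w(t)/\log u<(i+1)\varepsilon\},\qquad0\le i<(2M+2)k.$$
Points outside the roots contribute at most $u^{-M-1}$ to $W$. A non-empty set $A$ has the children
$$A_j=\{t\in A:v_j(A,t)<u^{-\varepsilon}v_j(A)\},\qquad1\le j\le k,\tag{4.17}$$
and the core $A^\circ=A\setminus\bigcup_jA_j$.

Passing to $A_j$ reduces $v_j$ by a factor of at least $u^\varepsilon$ and increases no $v_i$. Since $u^{-M}\le v_j\le2$, the size of the forest is bounded in terms of $k$ and $M$, and the cores cover the roots. The only further property we use is
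$$v_j(A,t)\ge u^{-5\varepsilon}v_j(A),\qquad t\in A^\circ,\ 1\le j\le k.\tag{4.18}$$

Null sets may be ignored. Let $\pi$ be any probability measure on the sample points in $A^\circ$. If $v_j(A)>2u^{5\varepsilon}x$, then $v_j(A,t)-x\ge\frac12u^{-5\varepsilon}v_j(A)$ on $A^\circ$. The Gaussian kernel is positive semidefinite, so the Cauchy–Schwarz inequality for $\pi$ and $\mu|_A$ gives
$$\mathcal E_j(\pi)\ge\frac{\big(\frac12u^{-5\varepsilon}v_j(A)\big)^2}{\mu(A)\,v_j(A)}=\frac{v_j(A)}{4u^{10\varepsilon}\mu(A)}.$$
For each of the other indices $j$, say $k'$ in number, we use
$$\mathcal E_j(\pi)\ge1/n_A,\qquad\mathbb En_A\le4u^{5\varepsilon}\mu(A)/v_j(A).$$
Moreover, $\mathbb En_A^{k'/k}\le(\mathbb En_A)^{k'/k}$. By Theorem 1.1 and (4.4), the core $A^\circ$ contributes at most $u^{O(\varepsilon)}e^{\Gamma_u(A,x)}$ to $\mathbb EW$. Thus, for large $u$,
$$\log\frac{F_u(x)}{\Psi(u)}\le\max_{A\text{ in the forest}}\Gamma_u(A,x)+C_M\,\varepsilon\log u.\tag{4.19}$$
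Since $k$ is arbitrary, (2.1) follows.

**Ad ii)** Take $M=6N/\alpha$ and $x_0=u^{-M}$. Then **A1** holds for large $u$, so only $x<x_0$ remains.

By Dudley's bound and the Borell–TIS inequality, $X$ oscillates by at most $1/u$ on every cube of volume $x_0$, outside an event of probability $e^{-cu^4}$. With $u'=u-1/u$ this gives $F_u(0)\le F_{u'}(x_0)+e^{-cu^4}$. Also $\Psi(u')\asymp\Psi(u)$ and $\Gamma_{u'}(x_0)\le\Gamma_u(x_0)+1$. By i),
$$\log(F_u(0)/\Psi(u))\le\Gamma_u(x_0)+o(\log u).\tag{4.20}$$

Next, a partition of $T$ into cubes of side about $(\beta u)^{-2/\alpha}$ shows that, for every $A$,
$$\sup_{t\in A}\int_Ae^{-\beta^2u^2d^2(s,t)/4}\mu(ds)\ge c(\beta u)^{-2N/\alpha}\mu(A).$$
Hence $\Gamma_u(A,0)$ exceeds by at most $O(1)$ the quantity $\Gamma_u(A,x_0)$ computed for the measure $\mu(\cdot\mid A)$. Apply (4.16) to that measure. Its integrated tail is at most $F_u(0)$, and $F_u(0)\ge\Psi(u)$. Therefore
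$$\Gamma_u(0)\le\log(F_u(0)/\Psi(u))+o(\log u).\tag{4.21}$$
Both $F_u$ and $\Gamma_u$ are non-increasing. By (4.20), (4.21) and i) at $x_0$, both $\Gamma_u(x)$ and $\log(F_u(x)/\Psi(u))$ equal $\Gamma_u(x_0)+o(\log u)$ throughout $[0,x_0]$.

**Ad iii)** Denote the inner integral by $q_\beta$. The choice $A=T$ gives the lower bound.

Lebesgue measure on $[-1,2]^N$ is a sum of $3^N$ translates of $\mu$, so its energy for the kernel $e^{-\beta^2u^2d^2/4}$ is at most $9^Nq_\beta$. The integral of the kernel against it is at least $q_\beta$ at each point of $T$. By Cauchy–Schwarz, $\mu|_A$ has energy at least $9^{-N}\mu(A)^2q_\beta$. Thus $v_\beta(A)\ge9^{-N}\mu(A)(x+q_\beta)$, which gives the upper bound. $\square$

### Proof of Theorem 3.1

We use three facts about the o-minimal structure.

- Definable families of sets have finite VC dimension [10, Chapter 5].
- The members of a definable family of subsets of $\mathbb R$ are unions of boundedly many intervals and points [10, Chapter 3].
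- A definable function of $y$ is either eventually zero or asymptotic to $cy^p$ as $y\to\infty$, for some real $c\ne0$ and $p$ [20].

The first fact gives **A0**. The third, applied to the modulus of continuity of the covariance, gives **A2**.

**Ad i)** Lebesgue measure need not be definable, so we replace it. For definable $E\subset[0,1]$, let $\mu^*(E)$ be its length. In higher dimensions define, recursively through the sections $E_s$,
$$\mu^*(E)=\sup_{0<z\le1}z\cdot\operatorname{length}\{s:\mu^*(E_s)\ge z\}.$$
This is monotone in $E$ and definable in families. For every $\theta\in(0,1)$,
$$\mu^*(E)\le\mu(E)\le C_\theta\,\mu^*(E)^{1-\theta}.\tag{4.22}$$
Both bounds follow by induction. The second uses Jensen's inequality and
$$\int_0^1\mu^*(E_s)\,ds\le\int_0^1\min\Big(1,\frac{\mu^*(E)}z\Big)dz=\mu^*(E)\Big(1+\log\frac1{\mu^*(E)}\Big).$$

Fix a rational $\kappa\ge0$, and put $x=u^{-\kappa}$ and $y=u/\sqrt{\log u}$. The roots of the forest are definable in $y$, and the kernel equals $u^{-\beta^2y^2d^2/4}$. With $\varepsilon=1/k$ and $\beta_j=k/j$, set
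$$v_j^*(A,t)=y^{-\kappa}+\max_{0\le i\le\kappa k}y^{-i\varepsilon}\mu^*\{s\in A:\beta_j^2y^2d^2(s,t)\le4(i+1)\varepsilon\}.$$
Split the integral defining $v_j$ into the corresponding shells and use (4.22). For large $u$ this gives $u^{-2\varepsilon}\le v_j^*/v_j\le u^{2\varepsilon}$, uniformly in $A$ and $t$.

Construct the forest by (4.17), with $v_j^*$ and $y^{-\varepsilon}$ in place of $v_j$ and $u^{-\varepsilon}$. Its size is still bounded and (4.18) holds, hence so does (4.19). Its sets now come from a finite list of definable families $A_y$.

Discard the families that are eventually null. For each of the others, the third fact and (4.22) show that
$$\frac{\log\mu(A_y)}{\log u}\qquad\text{and}\qquad\frac{\log\sup_{t\in A_y}v_j^*(A_y,t)}{\log u}$$
converge. The variance term is fixed to within $\varepsilon\log u$ by the root. By (4.4), the upper and lower limits of $\Gamma_u(A_y,x)/\log u$ differ by $O(\varepsilon)$. By (4.16) and (4.19), the same is true of $\log(F_u(x)/\Psi(u))/\log u$. Letting $k\to\infty$ proves convergence.

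Since $F_u(x)$ is non-increasing and $xF_u(x)$ is non-decreasing, convergence extends to all $\kappa\ge0$, and the limit is non-decreasing and $1$-Lipschitz. Theorem 2.1 identifies it in terms of $\Gamma_u$.

**Ad ii)** The proof of Theorem 2.1 ii) shows that $F_u(0)=u^{o(1)}F_u(u^{-\kappa})$ for all $\kappa\ge6N/\alpha$.

**Ad iii)** We always have $\mathbb P\{L_u>x\}\le F_u(x)$. For $\kappa'<\kappa$,
$$F_u(u^{-\kappa'})\le\mathbb P\{L_u>u^{-\kappa}\}+u^{\kappa'-\kappa}F_u(u^{-\kappa}).$$
By assumption, the last term is negligible compared with the left side. Let $\kappa'\uparrow\kappa$. $\square$

## 5. Appendix

In Theorem 5.1 and Lemmas 5.2 and 5.3, $T$ is a finite subset of a Euclidean space, and all random variables take finitely many values. No constant depends on the dimension of that space. The norm of a covariance matrix is its largest eigenvalue.

**Theorem 5.1.** *For all $V$ and $\varepsilon\in(0,1)$ there are $\delta,C>0$ with the following property. Let $|T|\le e^\ell$, and let $T$ have VC dimension at most $V$ with tolerance $\delta R^2$. For every exchangeable $T$-valued pair $(s,t)$ with $|s-t|\le R$, there is a random vector $c$, jointly distributed with the pair, such that*
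$$I(t;c\mid s)\le\varepsilon\ell+C,\qquad\mathbb E|t-c|^2\le\tfrac12\mathbb E|s-t|^2+4\varepsilon R^2.$$

The proof uses Lemmas 5.2 and 5.3 below. The first encodes the mean of a measure with small covariance, at a cost whose leading factor does not depend on the accuracy. The second makes the relevant covariances small.

*Proof of Theorem 5.1.* Let $k_0=k_0(V)$ be as in Lemma 5.2, and put $p=\lceil2k_0/\varepsilon\rceil$. For each even $n$ there is an integer $m\ge1$ such that
$$(1-z^n)^{2m}\le(1+\varepsilon)(1-z),\qquad-1\le z\le1.\tag{5.1}$$
For $z\le\varepsilon/(1+\varepsilon)$ this is clear. For larger $z$, use $1-z^n\le n(1-z)$ and take $m$ large.

Put $n_1=2$ and $n_{i+1}=2n_im_i$, where $m_i$ corresponds to $n_i$ in (5.1). Let $K=n_{p+1}$, and rescale so that $R=1/(2K)$. Choose $\eta>0$ and then $\zeta>0$ so that
$$2^K(43\eta+2\eta^{-3}\zeta)^{1/2}\le\varepsilon R,\tag{5.2}$$
and set $\delta=\eta/R^2$. These constants, and all constants $C$ below, depend only on $V$ and $\varepsilon$.

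Let $(x_j)$ be the reversible chain given by Lemma 5.3, with transition operator $Q$ and position map $\phi$. Thus $s=\phi(x_0)$ and $t=\phi(x_1)$. The numbers $I_j=I(x_0;x_j)$ are non-increasing and at most $\ell+C$. Hence for some $i\le p$,
$$I_{n_i}-I_{n_{i+1}}\le(\ell+C)/p.\tag{5.3}$$
For this $i$, write
$$P(z)=1-(1-z^{n_i})^{m_i}=\sum_{n_i\le j<n_{i+1}}a_jz^j,\qquad\sum_j|a_j|\le2^K.$$
The operator $Q$ is a self-adjoint contraction of $L^2$. By (5.1) and the spectral theorem,
$$\mathbb E|t-P(Q)\phi(x_1)|^2\le(1+\varepsilon)\langle\phi,(1-Q)\phi\rangle=\frac{1+\varepsilon}2\,\mathbb E|s-t|^2.\tag{5.4}$$

For $n_i\le j<n_{i+1}$, apply Lemma 5.2 to the chain $x_0\to x_1\to\phi(x_{j+1})$. Given $x_1$, the last variable has mean $Q^j\phi(x_1)$ and support of diameter at most $2jR\le1$. The norm of its conditional covariance has expectation at most $\zeta$. By the Markov property,
$$I(x_1;\phi(x_{j+1})\mid x_0)\le I(x_1;x_{j+1}\mid x_0)=I_j-I_{j+1}.$$
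Generate the resulting vectors $\hat b_j$ independently given $x_1$, and put $c=\sum_ja_j\hat b_j$.

By (5.2), $c$ is within $\varepsilon R$ of $P(Q)\phi(x_1)$ in $L^2$. Together with (5.4), this gives the bound on $\mathbb E|t-c|^2$. Finally, $H(x_0\mid s)\le C$, so by (5.3),
$$I(t;c\mid s)\le C+\sum_jI(x_1;\hat b_j\mid x_0)\le C+2k_0(I_{n_i}-I_{n_{i+1}})\le\varepsilon\ell+C.\qquad\square$$

**Lemma 5.2.** *There is $k_0=k_0(V)$ with the following property. Let $T$ have VC dimension at most $V$ with tolerance $\eta\in(0,1]$. Let $x'\to x\to t$ be a Markov chain with $t\in T$. Suppose that the law $\nu_x$ of $t$ given $x$ has support of diameter at most $1$. Denote its mean by $b_x$ and the norm of its covariance by $\lambda_x$. Then one can generate from $x$ a random vector $\hat b$ such that*
$$\mathbb E|\hat b-b_x|^2\le43\eta+2\eta^{-3}\mathbb E\lambda_x,$$
$$I(x;\hat b\mid x')\le2k_0\big(I(x;t\mid x')+\log(2/\eta)\big)+3.$$

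*Proof of Lemma 5.2.* Let $\mathcal B$ be the class of sets $\{t:f(s,t)\le r\}$ from the definition of the dimension. Call a pair $(\nu,b)$, consisting of a probability measure on $T$ and a point, *flat* if for some $r$
$$r\le|t-b|^2\le\min(r+\eta,1)\ \text{ on }\operatorname{supp}\nu,\qquad\int\langle t-b,v\rangle^2\nu(dt)\le\eta^2|v|^2\ \text{ for all }v.$$

Suppose that $(\nu,b)$ and $(\nu',b')$ are flat, that their supports meet, and that $|\nu(B)-\nu'(B)|\le1/4$ for all $B\in\mathcal B$. We show that
$$\Delta:=|b-b'|^2\le43\eta.\tag{5.5}$$
We may assume that $r\le r'$ and $\Delta>0$. Note that $|b-b'|\le2$. Take independent $s,t\sim\nu$ and $t'\sim\nu'$. Then
$$|s-t|^2\le2r+2\eta+2|\langle s-b,t-b\rangle|,$$
$$|s-t'|^2\ge2r+\Delta-2|\langle s-b,b-b'\rangle|-2|\langle t'-b',s-b'\rangle|.$$
The three inner products have mean absolute values at most $\eta$, $2\eta$ and $3\eta$, respectively.

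Let $B_s=\{z:f(s,z)\le2r+\Delta/2\}$. By Markov's inequality,
$$\mathbb P\{t\notin B_s\}\le10\eta/\Delta,\qquad\mathbb P\{t'\in B_s\}\le22\eta/\Delta.$$
Hence $1/4\ge\mathbb E\{\nu(B_s)-\nu'(B_s)\}\ge1-32\eta/\Delta$, which proves (5.5).

Call $\mathbf t\in(\operatorname{supp}\nu)^{k_0}$ *good for $\nu$* if its empirical measure differs from $\nu$ by at most $1/8$ on every set of $\mathcal B$. The Vapnik–Chervonenkis theorem [27] provides $k_0(V)$ such that, for every $\nu$, a sample from $\nu^{\otimes k_0}$ is good with probability at least $1/2$. If $\mathbf t$ is good for the measure of some flat pair, choose one such pair and let $g(\mathbf t)$ be its point. By (5.5), $|g(\mathbf t)-b|^2\le43\eta$ whenever $(\nu,b)$ is flat and $\mathbf t$ is good for $\nu$.

Decompose $\nu_x=\sum_ap_a\nu_x^a$ according to the value $a$ of $\lfloor|t-b_x|^2/\eta\rfloor$. There are at most $2/\eta$ values, and $(\nu_x^a,b_x)$ is flat whenever $p_a\ge\lambda_x/\eta^2$. Given $x$, draw $a$ with probabilities $p_a$. Then draw $\mathbf t$ from $(\nu_x^a)^{\otimes k_0}$ conditioned on being good.

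Put $\hat b=g(\mathbf t)$ if $p_a\ge\lambda_x/\eta^2$, and otherwise let $\hat b$ be the first entry of $\mathbf t$. The second case has conditional probability at most $2\lambda_x/\eta^3$ and error at most $1$. This proves the first inequality.

Let $P$ be the law of $\mathbf t$ given $(x,a)$, and $\bar\nu$ the law of $t$ given $x'$. We can write $(\nu_x^a)^{\otimes k_0}=(P+P')/2$ with a probability measure $P'$. The relative entropy of an equal mixture is at least the average of the two relative entropies minus $\log2$. Therefore
$$D(P\|\bar\nu^{\otimes k_0})\le2k_0D(\nu_x^a\|\bar\nu)+2\log2.$$
The expectation of the left side bounds $I(x;\mathbf t\mid x')$, while
$$\mathbb ED(\nu_x^a\|\bar\nu)=I(x;t\mid x')+H(a\mid x).$$
Since $\hat b$ is a function of $\mathbf t$ and one further bit, the second inequality follows. $\square$

The next statement is a variant of the pinning lemmas, which reduce a covariance by conditioning on little information; see [13]. Here the conditioning changes the chain itself, so we iterate an energy increment argument, as in strong regularity lemmas.

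**Lemma 5.3.** *For all $K$ and $\zeta>0$ there is $C$ with the following property. For every exchangeable $T$-valued pair with $|s-t|\le1$, there is a function $\chi$ on $T\times T$ with at most $C$ values such that the stationary reversible Markov chain $(x_j)$ with first step*
$$x_0=(s,\chi(s,t)),\qquad x_1=(t,\chi(t,s))$$
*satisfies $\mathbb E\|\operatorname{Cov}(\phi(x_j)\mid x_0)\|\le\zeta$ for all $j\le K$. Here $\phi$ denotes the first coordinate.*

*Proof of Lemma 5.3.* For any $\chi$, the pair $(x_0,x_1)$ is exchangeable, so it defines a stationary reversible chain. On vector-valued functions of $(s,t)$, let $\Pi_\chi=\mathbb E[\,\cdot\mid s,\chi(s,t)]$. Let $\Theta$ be the $L^2$ isometry that exchanges $s$ and $t$. Define
$$y_1^\chi=t-s,\qquad y_{j+1}^\chi=\Theta\Pi_\chi y_j^\chi.$$
These functions are bounded by $1$. An *$M$-refinement* of $\chi$ is a function $(\chi,\psi)$ with $\psi:T\times T\to\{0,1\}^M$.

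We claim that for all $K$, $M$ and $\tau>0$ there is a $\chi$, with a number of values bounded in terms of $K,M,\tau$, such that
$$\|y_j^{\chi'}-y_j^\chi\|_2\le\tau\quad\text{for all }j\le K\text{ and all }M\text{-refinements }\chi'.\tag{5.6}$$
This is trivial for $K=1$. To pass from $K$ to $K+1$, take $\chi_0$ satisfying the claim for $K$, $M(\lceil9/\tau^2\rceil+1)$ and $\tau/3$. Put $h=y_K^{\chi_0}$.

Starting from $\chi_0$, pass to an $M$-refinement as long as one increases $\|\Pi h\|_2^2$ by more than $\tau^2/9$. This stops at some $\chi$ after at most $9/\tau^2$ steps. Let $\chi'$ be an $M$-refinement of $\chi$. Comparison with $\chi_0$ gives (5.6) for $j\le K$, and also
$$\|y_{K+1}^{\chi'}-y_{K+1}^\chi\|_2\le\|y_K^{\chi'}-h\|_2+\|\Pi_{\chi'}h-\Pi_\chi h\|_2+\|h-y_K^\chi\|_2\le\tau.$$
The claim follows.

Use it with $K+1$, $M=1$ and $\tau=\zeta/(4K^3)$, and write $y_j=y_j^\chi$. For $j\le K$ and every $1$-refinement $\chi'$,
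$$\|\Pi_{\chi'}y_j-\Pi_\chi y_j\|_2\le\|y_j-y_j^{\chi'}\|_2+\|y_{j+1}^{\chi'}-y_{j+1}\|_2\le2\tau.$$
Let $v(x_0)$ be a top unit eigenvector of $\operatorname{Cov}(y_j\mid x_0)$, and put $g=\langle y_j-\Pi_\chi y_j,v\rangle$. Refining $\chi$ by the sign of $g$ shows that $\mathbb E|g|\le2\tau$. Since $|g|\le2$,
$$\mathbb E\|\operatorname{Cov}(y_j\mid x_0)\|=\mathbb Eg^2\le4\tau.$$

Let $Q$ be the transition operator. By induction, $y_{i+1}=(Q^i\phi-Q^{i-1}\phi)(x_1)$ for $i\ge1$. Hence
$$Q^i\phi(x_1)=\phi(x_0)+y_1+\dots+y_{i+1},$$
and $\mathbb E\|\operatorname{Cov}(Q^i\phi(x_1)\mid x_0)\|\le4\tau K^2$ for $0\le i<K$. The lemma now follows from the martingale decomposition
$$\operatorname{Cov}(\phi(x_j)\mid x_0)=\sum_{i=1}^j\mathbb E\big[\operatorname{Cov}(Q^{j-i}\phi(x_i)\mid x_{i-1})\,\big|\,x_0\big].\qquad\square$$

The last lemma is a uniform form of the relation between tails and Laplace transforms studied in [17].

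**Lemma 5.4.** *Fix $M>0$. Let $X$ be a centered Gaussian vector with at most $u^M$ components, each of variance at most $1$. Put $p=\mathbb P\{\max X>u\}/\Psi(u)$ and $W=\mathbb Ee^{u\max X-u^2/2}$. For $u\ge u_0(M)$, either $p,W\le u^{-M}$ or $W/2\le p\le2W$.*

*Proof of Lemma 5.4.* Let $\sigma_*^2$ be the largest variance. We use the inequality $\Psi(a)/\Psi(b)\le e^{-(a^2-b^2)/2}$ for $a\ge b\ge0$. If $1-\sigma_*^2\ge4Mu^{-2}\log u$, union bounds give $p,W\le u^{-M}$. Assume the contrary.

By Ehrhard's inequality [12], the normal quantile of $\mathbb P\{\max X\le y\}$ is concave in $y$. So $\max X$ has the law of $f(Z)$, where $Z$ is standard normal and $f$ is convex and non-decreasing. Comparison with one component and a union bound give
$$\sigma_*y\le f(y)\le(y^2+2M\log u)^{1/2},\qquad y>0.$$
Thus $f(y)=y+O(u^{-1}\log u)$ on $[u/8,2u]$. By convexity, $1-O(u^{-2}\log u)\le f'\le1$ on $[u/4,\infty)$.

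Let $f(z)=u$, so that $z=u+O(u^{-1}\log u)$. Then $p=\Psi(z)/\Psi(u)\sim e^{u(u-z)}$. With $\varphi$ the standard normal density,
$$W=e^{u(u-z)}\int_{u/4}^\infty e^{O(|y-z|u^{-1}\log u)}\varphi(y-u)\,dy+O(e^{-u^2/5})\sim e^{u(u-z)}.$$
All these estimates are uniform in $X$. $\square$
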